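\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sCop}{\operatorname{sCop}}
\newcommand{\wCop}{\operatorname{wCop}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[One cop and three paths]{One cop and three paths:\\ hyperbolic and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Appenzeller and Klinge, and independently Esperet, Gahlawat and Giocanti, proved that a connected graph has strong cop number $1$ exactly when it is Gromov-hyperbolic. Their proofs depend on Papasoglu's theorem on thin bigons and on the linear isoperimetric criterion, respectively. We give a short proof that uses only the definition of hyperbolicity by slim triangles. The robber stays on three pairwise intersecting paths, one of which is always far from the cop. The same strategy yields the characterization of virtually free groups by the weak cop number, and shows that $\sCop(\Z^2)=\infty$.
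\end{abstract}

\maketitle

\section{Introduction}

In the coarse game of Cops and Robbers, due to Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche \cite{LMR23}, a team of cops tries to catch a robber on a graph or to drive him out of a given ball for good. The number of cops needed is a quasi-isometry invariant, and it comes in a strong version $\sCop$ and a weak version $\wCop$. The purpose of this note is a simpler proof of the following theorem.

\begin{theoremA}[Theorem \ref{thm:strong}]\label{thmA:strong}
A connected graph $\Gamma$ satisfies $\sCop(\Gamma)=1$ exactly when it is hyperbolic. In particular, the finitely generated groups of strong cop number $1$ are the hyperbolic groups.
\end{theoremA}

That one cop suffices on a hyperbolic graph is \cite[Theorem A]{LMR23}. The two proofs of the converse that we know both start from a substantial criterion for hyperbolicity. Appenzeller and Klinge \cite[Theorem 3.4]{AK25} obtain fat bigons from Papasoglu's theorem \cite{Pap95}, and then check the robber's route around such a bigon in five cases. Esperet, Gahlawat and Giocanti \cite[Theorem 4.2]{EGG25} use the theorem that a linear isoperimetric inequality implies hyperbolicity, as \cite{CCPP14} had done for a related game.

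The proof given here quotes no result in either direction. If $\Gamma$ is not hyperbolic, two applications of slimness, starting from an extremal triangle, produce a geodesic $[a,b]$ through a vertex $p$ and a second path $\gamma$ from $a$ to $b$ whose distance from $p$ is large and comparable to its length. No cop is close to all three of $[a,p]$, $[p,b]$ and $\gamma$. As any two of them meet, the robber can always change to one that is far from the cop.

In the weak game the length of $\gamma$ does not matter. So the same strategy gives the companion theorem of \cite{AK25} and \cite{EGG25}.

\begin{theoremA}[Theorem \ref{thm:weak}]\label{thmA:weak}
A connected graph $\Gamma$ satisfies $\wCop(\Gamma)=1$ exactly when it is quasi-isometric to a tree. In particular, the finitely generated groups of weak cop number $1$ are the virtually free groups.
\end{theoremA}

Here we quote one classical fact, which translates between quasi-trees and virtually free groups. Finally, the strategy works unchanged against several cops. This gives a direct proof of the next result, due to \cite{AK25} and, for $\Z^2$, also to \cite{EGG25}.

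\begin{theoremA}[Theorem \ref{thm:product}]\label{thmA:product}
A direct product of two infinite finitely generated groups, such as $\Z^k$ with $k\geq 2$, has infinite strong cop number.
\end{theoremA}

Several ideas below come from earlier work. A robber who moves between pairwise intersecting connected sets is playing the bramble strategy of Seymour and Thomas \cite{ST93}. Related ideas are applied to the weak game in \cite{EGG25, Leh25}, and balls that meet all members of such a family are used to recognize quasi-trees in \cite{BS24, Dra25}. The grouping of moves into meta-stages is from \cite{AK25}, where the three paths also appear in the analysis of the weak game. Lemma \ref{lem:short} is a form of one half of Bonk's characterization of hyperbolicity by detours \cite{Bon96}, and we prove it by the familiar device of cutting the corners off a fat triangle; compare \cite[proof of III.H.2.9]{BH99} and \cite{HM20}. Our contribution is the observation that a short detour and the bramble strategy together settle the strong game.

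\medskip
\textbf{Outline.}
Section \ref{sec:game} contains the rules and one strategy for each player. Theorem \ref{thmA:strong} is proved in Section \ref{sec:strong}, Theorem \ref{thmA:weak} in Section \ref{sec:weak}, and Theorem \ref{thmA:product} in Section \ref{sec:product}.

\section{The cop numbers and two strategies}\label{sec:game}

Throughout, $\Gamma$ is a connected graph, not necessarily locally finite, and $d$ is the path metric on its vertices. Paths may repeat vertices, and $[x,y]$ denotes a geodesic from $x$ to $y$.

The game has a base vertex $v$ and five positive integer parameters: the number of cops $n$, their speed $\sigma$ and reach $\rho$, the robber's speed $\psi$, and a radius $R$. The cops pick their initial vertices, and then the robber picks his. In each \emph{stage}, every cop moves a distance of at most $\sigma$, after which the robber follows a path of length at most $\psi$. He is \emph{captured} if he is ever within distance $\rho$ of a cop, even at an intermediate vertex of his path. The cops win if he is captured, or if from some stage on he stays outside the ball of radius $R$ around $v$.

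The numbers $\sCop(\Gamma)$ and $\wCop(\Gamma)$ are the least $n$, or $\infty$ if there is none, such that for every $v$
\begin{align*}
\text{(strong)}\qquad &\exists\sigma\ \forall\psi\ \exists\rho\ \forall R\colon\ n\text{ cops have a winning strategy},\\
\text{(weak)}\qquad &\exists\sigma\ \exists\rho\ \forall\psi\ \forall R\colon\ n\text{ cops have a winning strategy}.
\end{align*}
For a finitely generated group one plays on a Cayley graph, and for a geodesic space on a quasi-isometric graph. The choice of graph is immaterial by \cite[Corollary G]{LMR23}.

\subsection{A strategy for the robber}

\begin{lemma}\label{lem:robber}
Let $m\geq 1$ be an integer and let $\mathcal B$ be a finite family of pairwise intersecting finite subgraphs of $\Gamma$. Suppose that
\begin{enumerate}
\item any two vertices of a member $P\in\mathcal B$ are joined inside $P$ by a path of length at most $m\psi$, and
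\item for any $n$ vertices of $\Gamma$, some member of $\mathcal B$ is at distance more than $\rho+2m\sigma$ from all of them.
\end{enumerate}
Then the robber wins against $n$ cops when $R$ is large enough.
\end{lemma}

\begin{proof}
Take $R$ so large that the ball of radius $R$ around $v$ contains all members of $\mathcal B$. Divide the game into \emph{meta-stages} of $m$ stages each. The robber will begin each meta-stage on a member $P$ whose distance from the cops exceeds $\rho+m\sigma$. By (2), he can start the game in this way.

At the beginning of a meta-stage he picks a member $Q$ at distance more than $\rho+2m\sigma$ from the cops. By (1), his $m$ moves suffice to walk inside $P$ to a vertex of $P\cap Q$. Meanwhile each cop travels at most $m\sigma$. So no cop comes within $\rho$ of $P$, and at the end the distance from $Q$ to the cops still exceeds $\rho+m\sigma$. He continues with $Q$ in place of $P$.
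\end{proof}

\begin{definition}
A \emph{detour} consists of a geodesic $[a,b]$, a vertex $p\in[a,b]$ and a path $\gamma$ from $a$ to $b$. Its \emph{width} is $d(p,\gamma)$, and its \emph{length} is the length of $\gamma$.
\end{definition}

\begin{lemma}\label{lem:three}
If a detour has width more than $3\lambda$, then every vertex $c$ of $\Gamma$ is at distance more than $\lambda$ from one of the three paths $[a,p]$, $[p,b]$ and $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $c$ is within $\lambda$ of $s\in[a,p]$ and of $t\in[p,b]$. Then $d(s,p)+d(p,t)=d(s,t)\leq 2\lambda$, so $s$ or $t$ is within $\lambda$ of $p$. Hence $d(c,p)\leq 2\lambda$ and $d(c,\gamma)>\lambda$.
\end{proof}

The three paths intersect pairwise and none is longer than $\gamma$. The two lemmas therefore combine as follows.

\begin{corollary}\label{cor:detour}
If, for some integer $m\geq1$, there is a detour of length at most $m\psi$ and width more than $3(\rho+2m\sigma)$, then the robber wins against one cop when $R$ is large enough. \qed
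\end{corollary}

\subsection{A strategy for the cop}

The cop's half of Theorems \ref{thmA:strong} and \ref{thmA:weak} goes back to \cite{LMR23}. For completeness we include the argument, in which the cop pushes the robber away along geodesics from $v$.

\begin{lemma}\label{lem:cop}
Let $\delta\geq0$ be an integer with the following property.
\begin{itemize}
\item[$(*)$] If $c$ lies on a geodesic $[v,r]$, and some path of length at most $\psi$ from $r$ to $r'$ is at distance more than $\rho$ from $c$, then every geodesic $[v,r']$ passes within $\delta$ of $c$.
\end{itemize}
Then one cop of speed $2\delta+1$ wins for every $R$.
\end{lemma}

\begin{proof}
The cop starts at $v$ and stays there on her first move. After each of her moves she will stand at a vertex $c$ of a geodesic from $v$ to the robber's position $r$. If he moves to $r'$ without being captured, then by $(*)$ she can reach a geodesic $[v,r']$ in at most $\delta$ steps. She follows it towards $r'$ for $\delta+1$ further steps, or until she captures him. Unless she captures him, this increases $d(v,c)$ by at least $1$. Since $d(v,r)\geq d(v,c)$, a robber who is never captured eventually leaves every ball for good.
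\end{proof}

\section{Cop number one and geometry}

\subsection{The strong game and hyperbolicity}\label{sec:strong}

A geodesic triangle is \emph{$\delta$-slim} if each vertex on one of its sides is within $\delta$ of the union of the other two sides. The graph $\Gamma$ is \emph{hyperbolic} if, for some $\delta$, all geodesic triangles are $\delta$-slim.\footnote{Our triangles have their corners at vertices. Allowing corners inside edges only changes the constant. Indeed, each side of such a triangle is within Hausdorff distance $1$ of a geodesic between vertices. Three further geodesics of length at most $2$ close these up to a hexagon, which diagonals cut into four triangles of our kind.}

\begin{lemma}\label{lem:short}
If $\Gamma$ is not hyperbolic, then for arbitrarily large $\delta$ it contains a detour of length at most $20\delta$ and width at least $\delta/2$.
\end{lemma}

\begin{proof}
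Given $N$, let $\delta$ be the least integer such that all geodesic triangles of perimeter at most $N$ are $\delta$-slim. As $\Gamma$ is not hyperbolic, $\delta$ tends to infinity with $N$, and we may assume $\delta\geq1$. By minimality, there are a triangle with corners $x,y,z$ and perimeter at most $N$, and a vertex $p\in[x,y]$, such that
\[
d(p,Y)=\delta,\qquad\text{where } Y=[x,z]\cup[y,z].
\]
Since $x,y\in Y$, there are vertices $a,b\in[x,y]$ at distance $\delta$ from $p$, one on each side of $p$. By slimness, choose $a',b'\in Y$ with $d(a,a')\leq\delta$ and $d(b,b')\leq\delta$. Then $d(a',b')\leq4\delta$.

Form a second triangle from geodesics $[a',z],[b',z]\subseteq Y$ and any geodesic $[a',b']$. Its corners lie on the first triangle, a closed path of length at most $N$. So its perimeter is at most $N$, and it is $\delta$-slim too. If $d(a',z)\leq6\delta$, put $u=u'=z$. Otherwise let $u\in[a',z]$ be at distance $6\delta$ from $a'$. Then $d(u,[a',b'])\geq2\delta$, so slimness gives $u'\in[b',z]$ with $d(u,u')\leq\delta$. Either way, $d(u',b')\leq\delta+6\delta+4\delta=11\delta$.

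Let $\gamma$ be the concatenation of
\[
[a,a'],\quad [a',u],\quad [u,u'],\quad [u',b'],\quad [b',b],
\]
with the second and fourth pieces taken inside $Y$; see Figure \ref{fig:detour}. Its length is at most $\delta+6\delta+\delta+11\delta+\delta=20\delta$. The two pieces inside $Y$ are at distance at least $\delta$ from $p$. Each of the other three has length at most $\delta$ and has both ends at distance at least $\delta$ from $p$. Hence $d(p,\gamma)\geq\delta/2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (x) at (-5,0);     \coordinate (y) at (5,0);
\coordinate (z) at (0,4.4);    \coordinate (p) at (0,0);
\coordinate (a) at (-1.6,0);   \coordinate (b) at (1.6,0);
\coordinate (a1) at (-1.5,1);  \coordinate (b1) at (1.5,1);
\coordinate (u) at (-0.4,3);   \coordinate (u1) at (0.4,3);
\draw (x)--(y)--(b1)--(u1)--(z)--(u)--(a1)--cycle;
\draw[line width=1.6pt] (a)--(a1)--(u)--(u1)--(b1)--(b);
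\draw[dashed] (p) circle (0.8);
\foreach \q in {x,y,z,p,a,b,a1,b1,u,u1} \fill (\q) circle (2pt);
\node[left] at (x) {$x$};   \node[right] at (y) {$y$};
\node[above] at (z) {$z$};  \node[below] at (p) {$p$};
\node[below] at (a) {$a$};  \node[below] at (b) {$b$};
\node[above left] at (a1) {$a'$}; \node[above right] at (b1) {$b'$};
\node[left] at (u) {$u$};   \node[right] at (u1) {$u'$};
\end{tikzpicture}
\caption{The path $\gamma$, in bold, avoids the open ball of radius $\delta/2$ around $p$. The proof does not depend on which sides of the triangle contain $a'$ and $b'$.}
\label{fig:detour}
\end{figure}

\begin{theorem}\label{thm:strong}
We have $\sCop(\Gamma)=1$ exactly when $\Gamma$ is hyperbolic.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is not hyperbolic. Given $\sigma$, the robber chooses $\psi=300\sigma$. Given $\rho$, he takes a detour from Lemma \ref{lem:short} with $\delta\geq30(\rho+2\sigma)$ and puts $m=\lceil\delta/(15\sigma)\rceil$. Then $m\psi\geq20\delta$ and
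\[
3(\rho+2m\sigma)<3(\rho+2\sigma)+\tfrac25\delta\leq\tfrac12\delta.
\]
By Corollary \ref{cor:detour} he wins against one cop for large $R$. So $\sCop(\Gamma)>1$.

Now suppose that all triangles are $\delta$-slim, with $\delta$ an integer. The cop chooses $\sigma=2\delta+1$ and, given $\psi$, the reach $\rho=\delta+\psi$. In the situation of $(*)$ we have $d(c,r)>\delta+\psi$ and $d(r,r')\leq\psi$, so $d(c,[r,r'])>\delta$. Slimness of the triangle with corners $v,r,r'$ gives $d(c,[v,r'])\leq\delta$. By Lemma \ref{lem:cop} the cop wins.
\end{proof}

\subsection{The weak game and virtually free groups}\label{sec:weak}

A \emph{quasi-tree} is a graph that is quasi-isometric to a tree.

\begin{theorem}\label{thm:weak}
We have $\wCop(\Gamma)=1$ exactly when $\Gamma$ is a quasi-tree.
\end{theorem}

This implies Theorem \ref{thmA:weak}, because the finitely generated groups whose Cayley graphs are quasi-trees are precisely the virtually free ones \cite[Theorem 20.45]{DK18}.

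As in \cite{AK25}, we use a version of Manning's bottleneck criterion \cite[Theorem 4.6]{Man05}. We include a proof by the standard layering construction; see \cite{CD00} and \cite[Section 3]{GP23}.

\begin{lemma}\label{lem:bottleneck}
The graph $\Gamma$ is a quasi-tree if and only if the widths of its detours are bounded.
\end{lemma}

\begin{proof}
Let $f$ map $\Gamma$ to a tree $T$ with $C^{-1}d(x,y)-C\leq d_T(f(x),f(y))\leq Cd(x,y)+C$. For each of the three paths of a detour, join the images of consecutive vertices by geodesics in $T$, which have length at most $2C$. The three resulting subtrees intersect pairwise, so they have a common vertex. Hence we can pick one vertex on each path so that their images are pairwise within $2C$. These vertices are pairwise within $3C^2$, and Lemma \ref{lem:three} bounds the width by $9C^2$.

Conversely, let the integer $\delta$ bound all widths, and call $d(v,x)$ the \emph{level} of $x$. Declare two vertices $x,y$ of the same level $k$ equivalent if a path $\eta$ joins them through levels at least $k$. We claim that then $d(x,y)\leq4\delta+2$. This is clear if $k\leq\delta$. Otherwise let $p\in[v,x]$ have level $k-\delta-1$. The path $[v,y]\cup\eta$ from $v$ to $x$ has a vertex $q$ within $\delta$ of $p$. The level of $q$ lies between $k-2\delta-1$ and $k-1$, so $q\in[v,y]$ and $d(x,y)\leq(\delta+1)+\delta+(2\delta+1)$, as claimed.

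Let $T$ be the graph of equivalence classes, two distinct classes being adjacent when an edge of $\Gamma$ joins them. By the definition of the equivalence, classes of the same level are not adjacent, and a class of level $k\geq1$ has exactly one neighbour of level $k-1$. So $T$ is a tree. The quotient map $\pi$ is onto and satisfies
\[
d_T(\pi(x),\pi(y))\leq d(x,y)\leq(4\delta+3)\,d_T(\pi(x),\pi(y))+4\delta+2,
\]
so it is a quasi-isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Suppose that $\Gamma$ is not a quasi-tree. Given $\sigma$ and $\rho$, Lemma \ref{lem:bottleneck} provides a detour of width more than $3(\rho+2\sigma)$. The robber takes its length as his speed and wins by Corollary \ref{cor:detour} with $m=1$.

If $\Gamma$ is a quasi-tree, let the integer $\delta\geq1$ bound all widths. The cop chooses $\sigma=2\delta+1$ and $\rho=\delta$. In the situation of $(*)$, the geodesic $[v,r']$ followed by the given path, in reverse, leads from $v$ to $r$. It therefore passes within $\delta$ of $c$. As the given path does not, $[v,r']$ does. So Lemma \ref{lem:cop} applies for every $\psi$.
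\end{proof}

\section{An application to direct products}\label{sec:product}

A direct product of two finitely generated groups has a Cayley graph that is the Cartesian product of Cayley graphs of the factors. Theorem \ref{thmA:product} is thus a special case of the following.

\begin{theorem}\label{thm:product}
If $\Gamma$ is the Cartesian product of two connected graphs of infinite diameter, then $\sCop(\Gamma)=\infty$.
\end{theorem}

\begin{proof}
Against $n$ cops of speed $\sigma$, the robber chooses $\psi=14n\sigma$. Given $\rho$, put $m=\rho$, $\lambda=\rho+2m\sigma$ and $N=n(2\lambda+1)$, so that $N\leq7n\rho\sigma$. The product of two geodesics of length $N$, one in each factor, is an isometrically embedded grid with $N+1$ rows and $N+1$ columns. Let $\mathcal B$ consist of all unions of one row and one column. These intersect pairwise, and any two vertices of one of them are joined inside it by a path of length at most $2N\leq m\psi$. A ball of radius $\lambda$ in $\Gamma$ meets at most $2\lambda+1$ rows and at most $2\lambda+1$ columns, so $n$ such balls miss some row and some column. The robber wins by Lemma \ref{lem:robber}.
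\end{proof}

\end{document}
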